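# The Löwenheim–Skolem theorem is conservative over intuitionistic set theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The downward Löwenheim–Skolem theorem (DLS) is unprovable in intuitionistic set theory IZF, and it contradicts Church's thesis. We prove that it can nevertheless be eliminated from every proof of an arithmetical or Π¹₁ statement. We also show that DLS is equivalent to the conjunction of three independent principles: dependent choice, Kripke's schema, and the blurred drinker paradox. These results decide all five conjectures of Kirst and Zeng.

## 1. Introduction

IZF includes full Separation, Power Set, Collection and ∈-induction. We write CC and DC for countable and dependent choice, and MP for Markov's principle. Unprovability statements assume that ZF is consistent.

In the following principles, p is any proposition, A is any inhabited set, and P ⊆ A.

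- **DLS:** every inhabited structure for a countable signature has an elementary substructure that is an image of ω.
- **KS** (Kripke's schema): there is α ∈ 2^ω with p ↔ ∃n α(n) = 1.
- **BDP** (blurred drinker paradox): there is f: ω → A with (∀n P(f n)) → ∀x P(x).
- **BEP** (blurred existence principle): there is f: ω → A with (∃x P(x)) → ∃n P(f n).

### Previous results

Over ZF, DLS is equivalent to DC. McCarty and Tennant [MT] showed that the Löwenheim–Skolem theorem is unprovable in IZF.

Kirst and Zeng [KZ] asked for its exact non-constructive and computational content. They introduced BDP, BEP, and "blurred" choice axioms BCC, BDC, BDC² and DDC. They proved

DLS ⇔ DDC + BCC + BDP + BEP,

and showed that DLS + MP implies excluded middle. They made five conjectures:

1. BDP does not imply MP.
2. BCC does not imply countable choice for numbers, CC_ℕ.
3. DDC does not imply BCC.
4. BDC² does not imply CC_ℕ.
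5. DLS (in their equivalent form OBDC²) implies neither MP nor CC_ℕ.

In particular, they left open whether DLS implies excluded middle.

Two existing kinds of result are relevant.

- Topological models of KS with choice are well known in intuitionistic analysis [Mos]. Built over a classical universe, they satisfy all classically true arithmetic, so they give no conservation theorem.
- Goodman's theorem and its extensions [G, Be, Ch] eliminate choice from proofs of arithmetical statements. The usual method is realizability relative to an oracle, but KS + CC refutes Church's thesis relative to every oracle. There are separate conservation results for first-order theories of the creating subject [Krv].

### New results

An *ω-structure* has two sorts. One is ω, with its numerals and the relations x = y, x + y = z and xy = z. The other is an inhabited set D. The structure also carries finitely many arbitrary relations on these sorts, which need not be decidable.

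For a first-order sentence φ, let Val(φ) be the sentence of set theory saying that φ holds in every ω-structure of its signature. Up to equivalence, these sentences include all arithmetical sentences. They also include all sentences ∀X ⊆ ω ψ and ∀α ∈ ω^ω ψ with ψ arithmetical.

**Theorem A.** *If IZF + DLS proves Val(φ), then IZF proves Val(φ). In particular, IZF + DLS is conservative over IZF for arithmetical and Π¹₁ sentences.*

There is no restriction on the complexity of φ. By contrast, excluded middle is not conservative even for sentences σ ∨ ¬σ with σ a Σ⁰₁ sentence.

**Corollary.**

1. *DLS implies none of MP, LPO, WLPO and LLPO.*
2. *If IZF + DLS proves ∀n∃m ψ(n,m) with ψ arithmetical, then there is a program e such that IZF proves that e is total and ∀n ψ(n, e·n).*
3. *IZF + DLS is consistent with all arithmetical instances of Church's thesis CT₀ and of Markov's principle.*

*Proof.* The principles in (1) are Π¹₁ and unprovable in IZF. IZF itself has property (2) [R2], and it is consistent with the sentences in (3) [M]. ∎

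**Theorem B.** *Over IZF:*

1. *BCC is equivalent to CC. Each of BDC, BDC² and DDC is equivalent to DC.*
2. *DLS is equivalent to DC + KS + BDP.*
3. *None of DC, KS and BDP follows from the other two.*

Thus Conjecture 1 and the MP half of Conjecture 5 are true. Conjectures 2, 3, 4 and the other half of Conjecture 5 are false.

Section 7 shows that Theorem A fails for Σ¹₁ sentences, and also fails if arbitrary signatures are allowed. The refutations of the conjectures work equally in the type theory of [KZ]. The conservation theorem is claimed only for IZF.

### Method

A set is *subcountable* if it is an image of a subset of ω. Let **T** be IZF + DC with the following two axioms, for all sets A and P.

- **S∀:** there is a subcountable B ⊆ A with (∀x∈B x∈P) → ∀x∈A x∈P.
- **S∃:** there is a subcountable B ⊆ A with (∃x∈A x∈P) → ∃x∈B x∈P.

Let Der(φ) say that φ is derivable in intuitionistic ω-logic. We prove

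IZF + DLS ⊢ Val(φ) ⟹ T ⊢ Der(φ) ⟹ IZF ⊢ Der(φ) ⟹ IZF ⊢ Val(φ).

The main construction gives the first implication. Provably in T, sheaves on second-countable locales and *open* maps satisfy DLS. The second implication uses the fact that T, unlike DLS, is Kleene-realizable.

Several ideas are borrowed. Sites of spaces as models of intuitionistic principles go back to Fourman [F2]. Obtaining DC from limits of towers of covers is familiar from replete toposes [BS]. Our realizer for S∀ adapts Krivine's "quote" argument [Kri], whose relevance was suggested in [KZ]. The passage through recursive ω-proofs follows Friedman and Ščedrov [FS]. Lemma 6.2 is a variant of Friedman's translation [Fr]; compare [Ber].

## 2. The exact strength of DLS

The blurred choice axioms are as follows, with A inhabited.

- **BCC:** if R ⊆ ω × A is total, there is f: ω → A with ∀n∃m R(n, f m).
- **BDC:** if R ⊆ A × A is total, there is f: ω → A with ∀n∃m R(f n, f m).
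- **BDC²:** the analogue of BDC for total relations from A² to A.
- **DDC:** if R ⊆ A × A is directed, there is f: ω → A such that the relation R(f n, f m) on ω is directed. Here *directed* means ∀x,y ∃z (xRz ∧ yRz).

**Lemma 2.1.** *Each of BCC, BDC and DDC implies CC.*

*Proof.* Let R ⊆ ω × A be total. Let S be the set of finite sequences s such that R(i, s(i)) for all i < |s|. By induction, S has members of every length.

Apply BCC to the relation n < |s|, or apply BDC or DDC to the relation |s| < |t| on S. In each case we obtain f: ω → S whose values have unbounded length. The condition n < |f(m)| is decidable, so there is a least m(n) satisfying it. Then n ↦ f(m(n))(n) is a choice function for R. ∎

*Proof of Theorem B(1).* Trivially CC implies BCC. By [KZ, §7], DC implies BDC², BDC² implies both BDC and DDC, and each of BDC + CC and DDC + CC implies DC. Apply Lemma 2.1. ∎

*Proof of Theorem B(2).* BEP implies KS: as in [KZ], take A = {0} ∪ {1 : p} and let P(x) be x = 1.

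Conversely, assume KS + CC. Choose α with (∃x P(x)) ↔ ∃n α(n) = 1. For each n there is x ∈ A with α(n) = 1 → P(x). A choice function witnesses BEP.

Applying DLS to the structures (A,P) and (A,R) gives BDP, BEP and BDC. Hence DLS implies DC + KS + BDP.

Now assume DC + KS + BDP, and let M be an inhabited structure. For each ρ: ω → M, CC gives ρ′: ω → M whose range contains:

- the range of ρ, and the values of the function symbols on that range;
- the ranges of BDP- and BEP-witnesses for every predicate M ⊨ ψ(x, ρ(n₁), …, ρ(n_k)).

By DC there is a sequence of such extensions. The union of their ranges is a substructure and an image of ω. It is elementary by induction on formulas, the witnesses handling the two quantifier cases. ∎

Kirst and Zeng formulate DLS with an elementary map from a countable model. By their decomposition and the arguments above, their formulation is also equivalent to DC + KS + BDP, and hence to ours.

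## 3. Three constructions on locales

This section takes place in IZF.

A locale X is given by a frame O(X), that is, a complete Heyting algebra. A map f: Y → X is a frame homomorphism f^∗: O(X) → O(Y). Its right adjoint is written f_∗.

The map is *open* if f^∗ preserves all meets and implication. Equivalently, f^∗ has a left adjoint f_! satisfying the Frobenius law

f_!(v ∧ f^∗u) = f_!v ∧ u.

Put im f = f_!(1). An open map is *surjective* if im f = 1. In that case f^∗ reflects order and f_∗f^∗ = id.

A *countable base* of X is a sequence (b_k) in O(X) such that u = ⋁{b_k : b_k ≤ u} for every u. Let **C** be the category of locales with a specified countable base, with open maps as morphisms. The map u ↦ {k : b_k ≤ u} identifies each frame with a subposet of 𝒫(ω). Using these copies, C is a small category.

For u ∈ O(X), the open sublocale with frame [0,u] belongs to C. Its inclusion is open with image u.

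We use the following constructive theorem of Joyal and Tierney [JT, Chapter V].

**Pullbacks.** *If f: Y → X and g: Z → X are open, then so are the projections g′: Y ×_X Z → Y and f′: Y ×_X Z → Z of the pullback of locales. Moreover*

f′_! g′^∗ = g^∗ f_!.  (BC)

In particular im f′ = g^∗(im f). Rectangles of basic opens form a base of the pullback, so the square lies in C.

**Lemma 3.1 (sums).** *Let I ⊆ ω, and let f_i: Y_i → X (i ∈ I) be maps in C. Then the sum Z of the Y_i, its injections, and the induced map p: Z → X lie in C. Also im p = ⋁ im f_i.*

*Proof.* We have O(Z) = ∏_{i∈I} O(Y_i) and p^∗u = (f_i^∗u)_i. Meets and implication are coordinatewise, so the maps are open. Also p_!(v) = ⋁ (f_i)_!(v_i).

For i,k ∈ ω, define an open of Z as follows. Its coordinate at j ∈ I is the k-th basic open of Y_j if j = i, and is 0 otherwise. This definition does not require deciding whether i ∈ I. These opens form a countable base. ∎

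The next lemma is a case of a theorem of Moerdijk [Moe]. We include a proof.

**Lemma 3.2 (towers).** *Let p_n: X_{n+1} → X_n be surjections in C. There are surjections π_n: Y → X_n in C such that p_n π_{n+1} = π_n, and every y ∈ O(Y) has the form ⋁_n π_n^∗(y_n).*

*Proof.* For m ≥ n, write p_{mn}: X_m → X_n for the composite. Put

O(Y) = {y ∈ ∏ O(X_n) : y_n = (p_n)_∗ y_{n+1} for all n}.

This is a complete lattice with coordinatewise meets. Define

(y → z)_n = ⋀_{m≥n} (p_{mn})_∗(y_m → z_m).

The terms decrease with m, because p_∗(a → b) ≤ (p_∗a → p_∗b). Hence y → z belongs to O(Y). For w ∈ O(Y), both w ∧ y ≤ z and w ≤ (y → z) are equivalent to ∀m w_m ≤ (y_m → z_m). So O(Y) is a frame.

Define π_n^∗v to have m-th coordinate p_{mn}^∗v for m ≥ n, and (p_{nm})_∗v for m < n. This belongs to O(Y) because p_∗p^∗ = id. We have π_n^∗v ≤ y if and only if v ≤ y_n. So π_n^∗ preserves joins, and y = ⋁ π_n^∗(y_n).

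The map π_n^∗ is injective, and it preserves meets because every p^∗ and p_∗ does. For k ≥ n,

(π_n^∗u → π_n^∗v)_k = ⋀_{m≥k} (p_{mk})_∗ p_{mn}^∗(u → v) = p_{kn}^∗(u → v).

An element of O(Y) is determined by any tail, so π_n^∗ preserves implication. For the same reason π_{n+1}^∗p_n^∗ = π_n^∗. Finally, the images of the basic opens under the maps π_n^∗ form a countable base. ∎

**Lemma 3.3 (making an open semidecidable).** *Let X be in C and u ∈ O(X). There are a surjection q: Y → X in C and complemented opens c_n of Y such that q^∗u = ⋁ c_n.*

Geometrically, Y is the subspace (u × ω) ∪ ((X∖u) × {∞}) of X × (ω+1).

*Proof.* For w ∈ [0,u]^ω, put

ℓ_n(w) = ⋀_{m≥n}(u → w_m),  ℓ(w) = ⋁_n ℓ_n(w).

The ℓ_n increase with n, so ℓ preserves finite meets. Therefore

O(Y) = {(v,w) ∈ [u,1] × [0,u]^ω : v ≤ u ∨ ℓ(w)}

is a subframe of the product. The formula q^∗x = (x ∨ u, (x ∧ u)_n) defines a frame homomorphism into O(Y). Put

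q_!(v,w) = (v ∧ ℓ(w)) ∨ ⋁_n w_n.

We check that q_! is left adjoint to q^∗. The inequality (v,w) ≤ q^∗x says that v ≤ x ∨ u and all w_n ≤ x. Since u ∧ ℓ(w) ≤ ⋁ w_n, this implies q_!(v,w) ≤ x. The converse holds because v = u ∨ (v ∧ ℓ(w)).

The inequality ℓ(w) ∧ x ≤ ℓ((w_n ∧ x)_n) gives q_!(y) ∧ x ≤ q_!(y ∧ q^∗x). The reverse inequality follows from the adjunction. Also q_!(1) = 1. So q is an open surjection.

Let c_n have first component u, and let its sequence be u at n and 0 elsewhere. Its complement has first component 1, and its sequence is 0 at n and u elsewhere. Both belong to O(Y), and ⋁ c_n = q^∗u.

Put t_n = ⋀_{m<n} ¬c_m. Comparing coordinates gives

(v,w) = ⋁_n (q^∗w_n ∧ c_n) ∨ ⋁_n (q^∗(v ∧ ℓ_n(w)) ∧ t_n).

Hence the opens q^∗b_k ∧ c_n and q^∗b_k ∧ t_n form a countable base. ∎

## 4. A model of DLS inside T

We use the standard sheaf interpretation of set theory [F1], in the form valid over an intuitionistic universe [BM].

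**Sheaf models.** *Provably in IZF, every small site has a forcing relation that obeys the Kripke–Joyal clauses and forces each theorem of IZF. A set A at stage X determines a sheaf of elements on the slice over X, and its subsets correspond to subsheaves. The natural numbers, with their primitive recursive relations, form the constant sheaf on ω.*

Consequently, functions ω → A at a stage correspond to sequences of sections there. Subsets of ω^k correspond to ω^k-indexed families of closed sieves. We write A(f) for the sections over f: Y → X, and a·g for restriction along g.

Say that a sieve S on an object of C *covers* if ⋁_{f∈S} im f = 1. This is a Grothendieck topology. Stability follows from (BC). Transitivity follows from im(fg) = f_!(im g), since f_! preserves joins.

**Lemma 4.1.** *The map u ↦ S_u = {f : im f ≤ u} is an order isomorphism from O(X) to the closed sieves on X. Restriction along g corresponds to g^∗.*

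*Proof.* Suppose the restriction of S_u along g covers. Then im g is a join of opens im(gh) ≤ u, so g ∈ S_u. Thus S_u is closed. Open inclusions show that u ↦ S_u reflects order.

Let S be closed, and put u = ⋁_{f∈S} im f. If im g ≤ u, then g^∗u = 1. By (BC), the pullbacks along g of the members of S cover the domain of g. Hence g ∈ S, and so S = S_u.

Finally, im(gh) ≤ u if and only if im h ≤ g^∗u. ∎

So a formula ψ with parameters at stage X has a truth value ‖ψ‖ ∈ O(X). The connectives are the Heyting operations of O(X), and quantifiers over ω are its meets and joins.

For the rest of this section we work in T.

**Lemma 4.2.** *Let E be a set and (P_k) a sequence of subsets of E. There is a family (e_i)_{i∈I} in E, with I ⊆ ω, such that for every k:*

1. *if every e_i lies in P_k, then P_k = E;*
2. *if P_k is inhabited, then some e_i lies in P_k.*

*Proof.* For each k, S∀ and S∃ give partial functions from ω to E witnessing (1) and (2). Choose them by CC and merge them using a pairing function. ∎

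Let A be a sheaf over X. Write E(A) for the set of pairs (f,a) with a ∈ A(f).

A family (f_i,a_i)_{i∈I} in E(A), with I ⊆ ω, *glues* to a section over the sum in Lemma 3.1. Indeed, the injections are monic and cover the sum. Equality on I is decidable, and any map factoring through two distinct injections has a domain covered by the empty sieve. So the family is compatible.

**Lemma 4.3.** *If X ⊩ ∃x∈A ψ(x), there are a single surjection p: Z → X in C and a ∈ A(p) with Z ⊩ ψ(a).*

*Proof.* Let E consist of the pairs (f,a) ∈ E(A) such that the domain of f forces ψ(a). The images of these maps f have join 1. Apply Lemma 4.2 with

P_k = {(f,a) ∈ E : b_k ≤ im f}

to obtain a family (f_i,a_i). Every basic open below one of the images im f lies below some im f_i. Hence ⋁ im f_i = 1. Glue the family. The glued section satisfies ψ because forcing is local. ∎

**Theorem 4.4.** *T proves that every object of C forces DC, KS and BDP, and hence DLS.*

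*Proof.* **KS.** Let a proposition at stage X have value u. Take the cover q: Y → X of Lemma 3.3. The complemented opens c_n define α ∈ 2^ω at stage Y with ‖α(n) = 1‖ = c_n. Then ‖∃n α(n) = 1‖ = q^∗u, as required.

**DC.** Suppose X₀ ⊩ ∀x∈A ∃y∈A xRy, and let a₀ be a section of A at X₀. Use Lemma 4.3 and DC in the ground universe to obtain surjections p_n: X_{n+1} → X_n and sections a_n at X_n such that

X_{n+1} ⊩ (a_n·p_n) R a_{n+1}.

Take Y from Lemma 3.2. The sections a_n·π_n form an R-path at stage Y, and π₀ covers X₀.

**BDP.** Let P ⊆ A at stage X, with A forced to be inhabited. Passing to a cover, we may assume that A has a section a° at X. Put u = ‖∀x∈A P(x)‖.

*Step 1: a single test section.* Apply Lemma 4.2 to E(A) with

P_k = {(f,a) : f^∗b_k ≤ ‖P(a)‖}.

Add (id, a°) to the resulting family and glue. We obtain a surjection p: Z → X and a section a ∈ A(p). Put v = ‖P(a)‖. We claim that for all w ∈ O(X),

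p^∗w ≤ v implies w ≤ u.  (1)

Suppose p^∗w ≤ v, and let b_k ≤ w. Restricting to the summands shows that the whole chosen family lies in P_k. Hence P_k = E(A). In particular, P is forced of every section over a map with image below b_k. So the open sublocale b_k forces ∀x∈A P(x), which means b_k ≤ u. This proves (1).

*Step 2: countably many independent copies.* Put X₀ = X and X_{n+1} = X_n ×_X Z. Write

g_n: X_n → X,  p_n: X_{n+1} → X_n,  r_n: X_{n+1} → Z

for the structure map and the projections. Each p_n is surjective by (BC). Take Y from Lemma 3.2.

The sections a_n = a·(r_n π_{n+1}) all lie over π₀. They define a function ω → A at stage Y. Let

y = ‖∀n P(a_n)‖ = ⋀_n π_{n+1}^∗ r_n^∗ v,

and write y = ⋁_n π_n^∗(y_n).

For each n we have π_{n+1}^∗ p_n^∗ y_n ≤ y ≤ π_{n+1}^∗ r_n^∗ v. Since π_{n+1}^∗ reflects order, p_n^∗y_n ≤ r_n^∗v. By (BC),

p^∗(g_n)_! y_n = (r_n)_! p_n^∗ y_n ≤ v.

Now (1) gives (g_n)_! y_n ≤ u, so π_n^∗y_n ≤ π₀^∗u. Taking the join over n gives y ≤ π₀^∗u. Thus

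Y ⊩ (∀n P(a_n)) → ∀x∈A P(x).

Since π₀ is a cover, BDP is forced. DLS follows by Theorem B(2). ∎

## 5. From validity to ω-derivability

Fix the signature of φ, and add constants d₀, d₁, … of sort D. A *sequent* is a pair A ⇒ B of sentences of this language. Let Der be the least set of sequents closed under the following rules.

- Reflexivity and transitivity of ⇒.
- The rules making ⊤ and ⊥ greatest and least, and making ∧ and ∨ meet and join.
- A ∧ B ⇒ C and A ⇒ (B → C) may be inferred from each other.
- ⊤ ⇒ A for each true arithmetical atom A, and A ⇒ ⊥ for each false one.
- ∀x A(x) ⇒ A(t) and A(t) ⇒ ∃x A(x), for each constant t of the appropriate sort.
- From B ⇒ A(t) for all such t, infer B ⇒ ∀x A(x).
- From A(t) ⇒ B for all such t, infer ∃x A(x) ⇒ B.

Write Der(φ) for the statement that ⊤ ⇒ φ belongs to Der.

**Lemma 5.1.** *IZF proves Der(φ) → Val(φ).*

*Proof.* Fix an ω-structure. Consider the sequents that hold in it under every interpretation of the d_j. They are closed under the rules. For the two infinitary rules at sort D, use a constant d_j that does not occur in the conclusion. Since D is inhabited, there is at least one interpretation of the constants. ∎

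**Lemma 5.2.** *If IZF + DLS proves Val(φ), then T proves Der(φ).*

*Proof.* Work in T. Derivability preorders the sentences as a Heyting algebra, in which quantified sentences are the meets and joins of their instances.

Let H be its MacNeille completion, the set of all intersections of principal down-sets ↓A. This is a complete lattice. It has the implication

J → K = {A : ∀B∈J (A ∧ B ∈ K)} = ⋂{↓(B → C) : B ∈ J, K ⊆ ↓C}.

So H is a frame. The map A ↦ ↓A preserves implication and all existing meets. It preserves existing joins because the join of the sets ↓A_i is the intersection of the sets ↓C over all upper bounds C.

The sets ↓A form a countable base. Hence H = O(X) for an object X of C.

At stage X, define an ω-structure with D = ω, interpreting d_j as j. Give each atomic sentence A in the additional relations the value ↓A. Arithmetical atoms already have this value. By Lemma 4.1 and induction, ‖A‖ = ↓A for all closed instances A of subformulas of φ.

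By Theorem 4.4, X forces the finitely many axioms used in the given proof of Val(φ). So X forces Val(φ), and hence ↓φ = ‖φ‖ = 1. This says that ⊤ ⇒ φ is derivable. ∎

## 6. Eliminating T

### Realizing T

We use McCarty's realizability universe, with the bounded-quantifier clauses of Rathjen [M, R1, DR]. Write e·r for application of programs and ⟨e,r⟩ for numerical pairing.

A *name* is a set of pairs (r,c) with r ∈ ω and c a name. The propositional connectives are realized as in Kleene's definition. The other clauses we need are these, where "realizes" includes being defined.

- e realizes ∀x∈A ψ(x) if e·r realizes ψ(c) for all (r,c) ∈ A.
- ⟨r,s⟩ realizes ∃x∈A ψ(x) if s realizes ψ(c) for some c with (r,c) ∈ A.
- a ∈ A is realized as ∃x∈A (a = x).
- e realizes ∀x ψ(x), or ∃x ψ(x), if it realizes ψ(c) for every name c, or for some name c, respectively.

Call a sentence *explicitly realized* if there is a particular program that ZFC proves to halt with a realizer of it. We use the following standard facts.

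**Realizability.** *Every theorem of IZF is explicitly realized, and explicit realization is preserved by intuitionistic deduction. One number realizes c = c for all names c. The set ω is represented by {(n, n̄) : n ∈ ω}, for canonical names n̄. A primitive recursive relation, including equality, is realized at these names exactly when it is true, and a realizer can then be computed from the arguments.*

**Lemma 6.1.** *Every theorem of T is explicitly realized.*

*Proof.* We work in ZFC and treat the three additional axioms.

Let (c_n)_{n∈I} be any family of names with I ⊆ ω. Put

B = {(n,c_n) : n ∈ I},  F = {(n, op(n̄,c_n)) : n ∈ I},

where op is the canonical name for an ordered pair. One fixed program, independent of the family, realizes that F is a function from {(n, n̄) : n ∈ I} onto B. For totality and surjectivity it passes on the label n. For single-valuedness it uses reflexivity, since n̄ = m̄ is realized only when n = m. So "B is subcountable" has a fixed realizer.

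**S∃.** Fix names A and P. For each realizer n = ⟨r,s⟩ of ∃x∈A x∈P, choose c_n such that (r,c_n) ∈ A and s realizes c_n ∈ P. Form B from this family. The inclusion B ⊆ A is realized by extracting r from n. The required implication is realized by ⟨r,s⟩ ↦ ⟨⟨r,s⟩, s⟩.

**S∀.** Fix names A and P. Let I consist of the numbers n = ⟨e,r⟩ for which there is c such that

(r,c) ∈ A, and e·n does not realize c ∈ P.

Choose such a c_n for each n ∈ I, and form B. Again B ⊆ A is realized by extracting r.

Suppose that e realizes ∀x∈B x∈P, and let r be arbitrary. If n = ⟨e,r⟩ were in I, then e·n would realize c_n ∈ P, contrary to the choice of c_n. So n ∉ I. This means that e·⟨e,r⟩ realizes c ∈ P whenever (r,c) ∈ A. Therefore

λe. λr. e·⟨e,r⟩

realizes the required implication.

**DC** (as in [M, R1]). Let e realize ∀x∈A ∃y∈A xRy, and let (r₀,c₀) ∈ A. Compute e·r_n = ⟨r_{n+1}, s_n⟩ recursively. Choose c_{n+1} such that (r_{n+1},c_{n+1}) ∈ A and s_n realizes c_n R c_{n+1}. The name F for this family is an R-path starting at c₀. A realizer of this fact is computable from e and r₀. ∎

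### Transferring well-foundedness

Call W ⊆ ω^{<ω} *inductive* if s ∈ W whenever s⌢k ∈ W for all k. Call it *monotone* if it is closed under extension.

**Lemma 6.2.** *Let F ⊆ ω^{<ω} be primitive recursive and, provably in IZF, monotone. Suppose ZFC proves ∀g∈ω^ω ∃m (g↾m ∈ F). Then IZF proves that every inductive set containing F contains the empty sequence.*

*Proof.* The hypothesis is a classical Π¹₁ statement, so it is absolute between L and V. It is therefore provable in ZF.

Now work in IZF. Let W be the least inductive set containing F. The set {s ∈ W : ∀k s⌢k ∈ W} is inductive and contains F, so W is monotone.

The monotone sets form a frame. For monotone U, put

U^⊥ = (U → W) = {s : every extension of s that lies in U lies in W}.

The fixed points of the nucleus U ↦ U^⊥⊥ form a Boolean frame 𝔹 with least element W. The nucleus is a frame homomorphism onto 𝔹.

Let N_s be the set of extensions of s, including s, and put [s] = N_s^⊥⊥. Then [∅] = 1. Incomparable s and t satisfy [s] ∧ [t] = 0, and [s] = 0 for s ∈ F.

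We also have [s] = ⋁_k [s⌢k]. To see this, let U = ⋃_k N_{s⌢k}. It suffices to show U^⊥ ⊆ N_s^⊥. Let t ∈ U^⊥, and let t′ ∈ N_s extend t. If t′ ≠ s, then t′ ∈ U and so t′ ∈ W. If t′ = s, then every s⌢k lies in W, so s ∈ W by inductivity.

Therefore the sheaf model over 𝔹 contains a function g ∈ ω^ω with ‖g↾|s| = s‖ = [s]. Since 𝔹 is Boolean, this model satisfies IZF with excluded middle, and hence every theorem of ZF. It follows that

1 = ‖∃m (g↾m ∈ F)‖ = ⋁_{s∈F} [s] = 0.

So W is all of ω^{<ω}. ∎

### Extracting a derivation

**Lemma 6.3.** *If T proves Der(φ), then IZF proves Der(φ).*

*Proof.* Code sequents by numbers, with 0 coding ⊤ ⇒ ⊤. Pad every finitary rule with copies of this sequent, so that all rules have premises indexed by ω.

Enumerate the rule instances so that the conclusion c(r) and the k-th premise p(r,k) of instance r are primitive recursive. Then n ∈ Der means that n belongs to every set J satisfying

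0 ∈ J and ∀r ((∀k p(r,k) ∈ J) → c(r) ∈ J).  (2)

Let n₀ code ⊤ ⇒ φ.

A *state* is a pair (n,γ), where n is a number and γ is a machine configuration. Define its k-th successor as follows.

1. If n ≠ 0 and γ has not halted, it is (n,γ′), where γ′ is the next configuration.
2. If n ≠ 0 and γ has halted with output ⟨r,e⟩, where c(r) = n, it is (p(r,k), δ). Here δ is the initial configuration of the computation e·k.
3. In every other case it is (n,γ).

This operation is primitive recursive. Call a state *terminating* if every infinite sequence of successors from it reaches a state with first component 0. Call d a *code for n* if (n,γ) is terminating when γ has halted with output d.

Every number is a code for 0. Moreover:

if e·k is a code for p(r,k) for every k, then ⟨r,e⟩ is a code for c(r).  (3)

In ZFC, consider the name

J = {(d, n̄) : d is a code for n}.

A realizer of n̄ ∈ J and a code for n can be computed from each other. So from r and a realizer of ∀k p(r,k) ∈ J, we can compute an index e as in (3), and then a realizer of c(r) ∈ J. Thus a particular program realizes (2) for J.

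By Lemma 6.1, Der(φ) is explicitly realized. Combining the two realizers gives a particular program that ZFC proves to halt with a code for n₀. Let γ₀ be its initial configuration. Then ZFC proves that (n₀,γ₀) is terminating.

For s ∈ ω^{<ω}, let n(s) be the first component of the state reached from (n₀,γ₀) by following s. The set F = {s : n(s) = 0} satisfies the hypotheses of Lemma 6.2.

In IZF, the set {s : n(s) ∈ Der} contains F. It is also inductive. In case 2 this follows from rule r, and in cases 1 and 3 the first component does not change. By Lemma 6.2, IZF proves that this set contains the empty sequence. That is, IZF proves n₀ ∈ Der. ∎

**Proof of Theorem A.** Apply Lemmas 5.2, 6.3 and 5.1 in that order. ∎

## 7. Independence and limits

The independence of KS and BDP comes from a correspondence with general topology.

**Proposition 7.1 (ZFC).** *Let X be a compact Hausdorff zero-dimensional space. The sheaf model over X satisfies DC. It satisfies KS if and only if X is hereditarily Lindelöf. It satisfies BDP if and only if X is hereditarily separable.*

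*Proof.* Every open cover of a clopen set K has a finite disjoint clopen refinement. So an existential statement forced on K has a witness over K. Iterating this gives DC.

For the same reason, KS holds exactly when every open set is a countable union of clopen sets. This is equivalent to every open set being Lindelöf, and hence to X being hereditarily Lindelöf.

Suppose X is hereditarily separable. Let P ⊆ A over a clopen set K, where A has a section a° over K. Let Y be the set of points of K at which some germ of A is not a germ of P. Then ‖∀x P(x)‖ = K ∖ cl(Y).

If Y is empty, the constant sequence a° witnesses BDP. Otherwise choose a dense sequence (y_n) in Y. For each n choose a section a_n on a clopen neighbourhood of y_n with y_n ∉ ‖P(a_n)‖, and extend it to K using a°. The open set ‖∀n P(a_n)‖ misses every y_n, so it misses cl(Y). This proves BDP.

Conversely, assume BDP, and let Y ⊆ X be nonempty. Let A be the constant sheaf on Y, with ‖P(y)‖ = X ∖ {y}. A global witness for BDP is a sequence of locally constant maps f_n: X → Y. Each has finite range, so the union D of their ranges is countable. Then

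X ∖ cl(D) ⊆ ‖∀n P(f_n)‖ ⊆ ‖∀y P(y)‖ = X ∖ cl(Y).

Thus D is dense in Y. ∎

*Proof of Theorem B(3).* Any model of ZF + ¬DC satisfies KS and BDP.

For the other two cases we may assume CH. Kunen [Ku] constructed a compact zero-dimensional space that is hereditarily Lindelöf and not separable. Its sheaf model satisfies DC + KS but not BDP.

The Kunen line [JKR] is locally compact, zero-dimensional, hereditarily separable and not Lindelöf. The sheaf model over its one-point compactification satisfies DC + BDP but not KS. ∎

**Proposition 7.2.**

1. *IZF + DLS is not conservative over IZF for Σ¹₁ sentences.*
2. *Suppose that, for every set B of symbols, every inhabited B-structure has an elementary substructure that is an image of (B ⊔ ω)^{<ω}. Then excluded middle holds.*

*Proof.* (1) Let K be the halting set. KS + CC proves

∃α ∀n (n ∉ K ↔ ∃m α(⟨n,m⟩) = 1).

Such an α is not computable. But IZF is consistent with the statement that all functions ω → ω are computable [M].

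(2) We adapt Diaconescu's argument. Given a proposition p, define x ∼ y on 2^ω to mean x = y ∨ p. Let B be the set of equivalence classes, and regard each class as a unary predicate on 2^ω.

An elementary substructure meets every class. So there is a map e: (B ⊔ ω)^{<ω} → 2^ω whose range meets every class.

Fix b ∈ B. By diagonalization, choose x ∈ 2^ω different from e(s) for every s in the countable set ({b} ⊔ ω)^{<ω}. There is t with e(t) ∼ x, so either p holds or e(t) = x. In the second case p is false, since p would imply B = {b}. ∎

## References

- [Be] M. Beeson, Goodman's theorem and beyond, *Pacific J. Math.* 84 (1979).
- [Ber] S. Berardi, Classical and intuitionistic arithmetic with higher order comprehension coincide on inductive well-foundedness, *CSL 2015*.
- [BM] B. van den Berg and I. Moerdijk, Aspects of predicative algebraic set theory III: sheaves, *Proc. London Math. Soc.* 105 (2012); arXiv:0912.1242.
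- [BS] B. Bhatt and P. Scholze, The pro-étale topology for schemes, *Astérisque* 369 (2015).
- [Ch] R.-M. Chen, *Independence and conservativity results for intuitionistic set theory*, PhD thesis, Leeds, 2010.
- [DR] E. Dihoum and M. Rathjen, Preservation of choice principles under realizability, *Logic J. IGPL* 27 (2019).
- [F1] M. Fourman, Sheaf models for set theory, *J. Pure Appl. Algebra* 19 (1980).
- [F2] M. Fourman, Notions of choice sequence, in *The L. E. J. Brouwer Centenary Symposium*, 1982; and Continuous truth I, in *Logic Colloquium '82*, 1984.
- [Fr] H. Friedman, Classically and intuitionistically provably recursive functions, in *Higher Set Theory*, LNM 669, 1978.
- [FS] H. Friedman and A. Ščedrov, Arithmetic transfinite induction and recursive well-orderings, *Adv. Math.* 56 (1985).
- [G] N. Goodman, The theory of the Gödel functionals, *J. Symbolic Logic* 41 (1976).
- [JKR] I. Juhász, K. Kunen and M. E. Rudin, Two more hereditarily separable non-Lindelöf spaces, *Canad. J. Math.* 28 (1976).
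- [JT] A. Joyal and M. Tierney, *An extension of the Galois theory of Grothendieck*, Mem. Amer. Math. Soc. 309, 1984.
- [KZ] D. Kirst and H. Zeng, Blurred drinker paradoxes and blurred choice axioms: constructive reverse mathematics of the downward Löwenheim–Skolem theorem, arXiv:2601.12592.
- [Kri] J.-L. Krivine, Dependent choice, 'quote' and the clock, *Theoret. Comput. Sci.* 308 (2003).
- [Krv] V. Krivtsov, Note on extensions of Heyting's arithmetic by adding the "creative subject", *Arch. Math. Logic* 38 (1999).
- [Ku] K. Kunen, A compact L-space under CH, *Topology Appl.* 12 (1981).
- [M] D. C. McCarty, *Realizability and recursive mathematics*, DPhil thesis, Oxford, 1984.
- [MT] C. McCarty and N. Tennant, Skolem's paradox and constructivism, *J. Philos. Logic* 16 (1987).
- [Moe] I. Moerdijk, Continuous fibrations and inverse limits of toposes, *Compositio Math.* 58 (1986).
- [Mos] J. R. Moschovakis, A topological interpretation of second-order intuitionistic arithmetic, *Compositio Math.* 26 (1973).
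- [R1] M. Rathjen, Realizability for constructive Zermelo–Fraenkel set theory, in *Logic Colloquium '03*, 2006.
- [R2] M. Rathjen, Metamathematical properties of intuitionistic set theories with choice principles, in *New Computational Paradigms*, 2008.
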